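# A short proof of the finiteness theorem for blocks of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paškūnas and Tung proved that every block of locally finite $p$-power torsion representations of $\mathrm{GL}_2(\mathbb Q_p)$ is finite over a Galois pseudodeformation ring, which acts compatibly with Colmez's functor. We give a short proof, uniform in the prime and the block. From the $p$-adic Langlands correspondence it uses only the construction of Colmez's functor, its exactness, and its values on irreducible representations.

## 1. The theorem

Let $L/\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k$. Let $G=\mathrm{GL}_2(\mathbb Q_p)$, with centre $Z$ and upper triangular Borel subgroup $B$. Write $\mathrm{SL}_2$ for $\mathrm{SL}_2(\mathbb Q_p)$, and $\mathcal G$ for the absolute Galois group of $\mathbb Q_p$. We identify unitary characters of $\mathbb Q_p^\times$ with characters of $\mathcal G$, so that the cyclotomic character is $\varepsilon(x)=x|x|$. Its reduction is $\omega$.

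Fix a continuous character $\zeta:Z\to\mathcal O^\times$ and put $\psi=\zeta\varepsilon$. Let $\mathcal C$ be the category of smooth $\mathcal O$-torsion representations of $G$ with central character $\zeta$ that are *locally finite*, that is, unions of subrepresentations of finite length.

The category $\mathcal C$ is a product of blocks. For a block $\mathfrak B$, let $J_{\mathfrak B}$ be an injective envelope of the direct sum of its irreducible objects, and put $E_{\mathfrak B}=\operatorname{End}_G(J_{\mathfrak B})^{\rm op}$. The centre $Z_{\mathfrak B}$ of this profinite ring is the centre of the block [Ga].

The blocks containing an absolutely irreducible representation are labelled $\mathfrak B_{\bar\rho}$, where $\bar\rho:\mathcal G\to\mathrm{GL}_2(k)$ has determinant $\psi \bmod \varpi$ and is either absolutely irreducible or a sum $\chi_1\oplus\chi_2$ [P14]. In the first case the block has one irreducible object, which is supersingular. In the second its irreducible objects are the constituents of $\operatorname{Ind}_B^G(\chi_1\otimes\chi_2\omega^{-1})$ and $\operatorname{Ind}_B^G(\chi_2\otimes\chi_1\omega^{-1})$.

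Let $R$ be the universal pseudodeformation ring of $\operatorname{tr}\bar\rho$ with determinant $\psi$. It is noetherian [Ch, Prop. F]. It carries the universal continuous lift $T:\mathcal G\to R$ of $\operatorname{tr}\bar\rho$ satisfying
$$T(1)=2,\qquad T(gh)=T(hg),\qquad T(g)T(h)=T(gh)+\psi(g)T(g^{-1}h).\tag{1}$$

Write $\mathbb V(\tau)=\check{\mathbf V}(\tau^\vee)$ for Colmez's functor, normalized as in [PT], where $\vee$ is Pontryagin duality. It is contravariant in $\tau$. For $g\in\mathcal G$ put
$$\mathsf T_g=g+\psi(g)g^{-1}\in\mathcal O[\mathcal G].$$

**Theorem** ([PT, Theorems 1.1–1.3]). *Let $p$ be any prime.*

*(a) For $\mathfrak B=\mathfrak B_{\bar\rho}$ there is a continuous $\mathcal O$-algebra map $\upsilon:R\to Z_{\mathfrak B}$ with the following property. For every $\tau$ in the block and every $g\in\mathcal G$, the endomorphism $\upsilon(T(g))$ of $\tau$ induces $\mathsf T_g$ on $\mathbb V(\tau)$.*

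*(b) This map makes $E_{\mathfrak B}$ and $Z_{\mathfrak B}$ finitely generated $R$-modules.*

*(c) For every block $\mathfrak B$, the ring $Z_{\mathfrak B}$ is noetherian and $E_{\mathfrak B}$ is a finitely generated $Z_{\mathfrak B}$-module.*

### Previous proofs

Paškūnas [P13, P16] proved the theorem by computing $E_{\mathfrak B}$, except when $p\le3$ and $\bar\rho=\chi\oplus\chi\omega$. Paškūnas and Tung [PT] proved it for all blocks, and I know of no other proof in that generality. The recent work on the categorical correspondence [JNW, DEG, Do] builds on these results. The further theorem of [PT] that $\upsilon$ is an isomorphism after inverting $p$ is a separate statement and is not treated here.

### What is new

The contribution is the proof. It removes five inputs of [PT].

| Input in [PT] | Replacement here |
|---|---|
| The theorems of Berger–Breuil and Breuil–Emerton on universal unitary completions | An estimate for a $2\times2$ determinant (§3) |
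| Capture by locally algebraic types, density of Hecke-finite vectors, and completions over non-reduced Hecke algebras | Functions on $\Sigma\backslash G$ for a free cocompact lattice $\Sigma$ (§4) |
| Derived ordinary parts | Perfectness of $\mathfrak{sl}_2$ (§5) |
| Full faithfulness of Colmez's functor modulo characters, proved block by block by Ext computations | One matrix identity (§6) |
| Wang-Erickson's finiteness theorem for Cayley–Hamilton algebras | Two relations (§7) |

The plan is as follows. On a torsion representation coming from a smooth principal series in characteristic zero, $\mathsf T_g$ is a scalar. Every injective object $J$ is a quotient of a direct sum of such representations, and the scalars descend to an endomorphism of $J$. This gives (a). For (b), we show that $E_{\mathfrak B}$ acts faithfully on $\mathbb V(J_{\mathfrak B})$, and that this module is finitely generated over $R$.

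**Credit.** Interpolating from principal series is the strategy of [CDP] and [PT]. The two distributions of §3, and their relation at roots of unity, come from [BB]. Lemma 3 is modelled on M. Hall's argument for free groups [Ha]. Density of types of fixed weight is studied in [EP], and the use of types congruent to the trivial character follows [Sc]. Section 6 is in the spirit of Colmez's formula for the Weyl element [Co], and of [CD] and [P07].

## 2. Background

Put $K=\mathrm{GL}_2(\mathbb Z_p)$, $K_n=1+p^nM_2(\mathbb Z_p)$ and $H=K_2\cap\mathrm{SL}_2$. Put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad F=\begin{pmatrix}p&0\\0&1\end{pmatrix},\quad \gamma_a=\begin{pmatrix}a&0\\0&1\end{pmatrix}\ (a\in\mathbb Z_p^\times),\quad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $P^+$ be the monoid generated by $u(\mathbb Z_p)$, $F$ and the $\gamma_a$. Let $\Lambda=\mathcal O[[u(\mathbb Z_p)]]=\mathcal O[[X]]$, where $1+X=u(1)$. Let $\mathcal O_{\mathcal E}$ be the $p$-adic completion of $\Lambda[1/X]$. It is a discrete valuation ring, flat over $\Lambda$, with fraction field $\mathcal E$. Below, a *finite* module means one of finite cardinality.

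We use the following foundational facts, valid for all $p$.

**(F1)** An object of $\mathcal C$ of finite length is finitely presented: it is the cokernel of a map $\text{c-Ind}_{KZ}^GW_1\to\text{c-Ind}_{KZ}^GW_0$ with $W_0,W_1$ finite [Co, Ch. III]. An admissible smooth torsion representation with a central character is locally finite [Em, Thm. 2.3.8].

**(F2)** *Colmez's functor* [Co, Ch. IV]. Let $\tau\in\mathcal C$ have finite length. Choose a finite $K$-stable submodule $W$ generating $\tau$, and put $M_W=\mathcal O[P^+]W$. Then $M_W^\vee$ is finitely generated over $\Lambda$, and
$$D(\tau)=\mathcal O_{\mathcal E}\otimes_\Lambda M_W^\vee$$
is an étale $(\varphi,\Gamma)$-module, independent of $W$. Its structure is determined by the natural map $\beta:\tau^\vee\to D(\tau)$. This map commutes with the $\gamma_a$ and satisfies
$$\beta(\mu)=\sum_{i=0}^{p-1}(1+X)^i\varphi(\beta(\mu_i)),\qquad\text{where }\mu_i=\mu\circ u(i)F.\tag{2}$$

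The representation $\mathbb V(\tau)$ is the twist by $\zeta$ of the Galois representation attached to $D(\tau)$ by Fontaine's equivalence. In that equivalence, a character $\delta$ corresponds to the rank one module with $\varphi e=\delta(p)e$ and $\gamma_ae=\delta(a)e$.

For general $\tau\in\mathcal C$, both $D$ and $\mathbb V$ are defined as inverse limits over the subrepresentations of finite length. The functor $\mathbb V$ is exact and turns direct sums into products. It commutes with twisting by characters and with finite restriction of scalars.

**(F3)** *Values on irreducibles* [Co; P13, §5.7]. An irreducible $\pi$ has $\mathbb V(\pi)=0$ if and only if $\mathrm{SL}_2$ acts trivially on it. The block $\mathfrak B_{\bar\rho}$ contains an absolutely irreducible $\pi$ for which $\mathbb V(\pi)$ is a nonzero summand of $\bar\rho$.

Since $\mathrm{SL}_2$ is perfect, it acts trivially on any extension of two modules on which it acts trivially. Hence, for every $\tau\in\mathcal C$, we have $\mathbb V(\tau)=0$ if and only if $\mathrm{SL}_2$ acts trivially on $\tau$.

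The following lemma gives some freedom in computing $D$.

**Lemma 1.** *Let $\tau$ have finite length. Let $M\subset\tau$ be a $P^+$-stable submodule such that $\kappa=\bigcup_nF^{-n}M$ has finite index in $\tau$. Then $M\cap M_W$ has finite index in $M_W$. Hence $D(\tau)=\mathcal O_{\mathcal E}\otimes_\Lambda(M\cap M_W)^\vee$, and $\beta$ factors through $M^\vee$.*

*Proof.* We may enlarge $W$ so that it surjects onto $\tau/\kappa$. Then $FW\subset W+F^{-c}M$ for some $c$. So $W+F^{-c}M$ is $P^+$-stable and contains $M_W$. Thus $F^cM_W\subset F^cW+M$, and
$$M_W\subset M+\sum_{j=0}^c\mathcal O[u(\mathbb Z_p)]F^jW.$$
The last sum is finite. Finally, $\mathcal O_{\mathcal E}\otimes_\Lambda-$ is exact and kills finite modules. ∎

## 3. Principal series

A *ramified principal series* is a smooth, unnormalized induction $\pi=\operatorname{Ind}_B^G(\chi_1\otimes\chi_2)$ in characteristic zero, with $\chi_1\ne\chi_2$ on $\mathbb Z_p^\times$. It is irreducible and isomorphic to $\operatorname{Ind}_B^G(\chi_2|\cdot|\otimes\chi_1|\cdot|^{-1})$ [BH, §9].

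**Proposition 2.** *Let $\pi$ be a ramified principal series over $L$ with central character $\zeta$. Let $\Theta\subset\pi$ be the unit ball of a $G$-invariant norm, and suppose that $\tau=\pi/\Theta$ is locally finite. Then $\mathbb V(\tau)$ is free over $\mathcal O$, either of rank at most $1$, or of rank $2$ with determinant $\psi$. In particular, each $\mathsf T_g$ acts on it by a scalar in $\mathcal O$.*

*Proof.* **Step 1: two models.** Put $\delta_1=\chi_2$ and $\delta_2=\chi_1|\cdot|^{-1}$. The functions supported on the big cell in the two models of $\pi$ give embeddings $\iota_1,\iota_2:C_c^\infty(\mathbb Q_p,L)\to\pi$ such that
$$\begin{pmatrix}a&b\\0&1\end{pmatrix}\iota_j(\phi)=\delta_j(a)\,\iota_j\!\left(x\mapsto\phi\Big(\frac{x-b}{a}\Big)\right).\tag{3}$$
Each $\iota_j$ has a one-dimensional cokernel, on which $u(\mathbb Q_p)$ acts trivially.

Scale $\iota_j$ so that $\iota_j(1_{\mathbb Z_p})\in\Theta$, and let $r_j=v_p(\delta_j(p))$. By (3),
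$$\|\iota_j(1_{b+p^n\mathbb Z_p})\|=p^{nr_j}\|\iota_j(1_{\mathbb Z_p})\|.$$
The ultrametric inequality gives $r_j\ge0$. Also $\delta_1(p)\delta_2(p)=p\zeta(p)$, so $r_1+r_2=1$. By symmetry we may assume $r_1\le r_2$.

Define
$$\pi^+=\begin{cases}\iota_1C^\infty(\mathbb Z_p,L)&\text{if }r_1=0,\\ \iota_1C^\infty(\mathbb Z_p,L)+\iota_2C^\infty(\mathbb Z_p,L)&\text{if }r_1>0.\end{cases}$$
Let $\tau^+$ be the image of $\pi^+$ in $\tau$, and let $Y=(\tau^+)^\vee$. Thus $Y$ is the $\Lambda$-module of linear forms on $\pi^+$ that are integral on $\pi^+\cap\Theta$. These forms separate the points of $\pi^+$.

The space $\bigcup_nF^{-n}\pi^+$ has codimension at most one in $\pi$. So Lemma 1 applies to $\sigma\cap\tau^+\subset\sigma$ for every $\sigma\subset\tau$ of finite length. Hence $\beta$ gives compatible surjections $\mathcal O_{\mathcal E}\otimes_\Lambda Y\to D(\sigma)$.

Suppose that $Y$ embeds in $\Lambda^d$. Then $\mathcal O_{\mathcal E}\otimes_\Lambda Y$ is free of rank at most $d$, and in the limit we get a surjection
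$$\mathcal O_{\mathcal E}\otimes_\Lambda Y\twoheadrightarrow D(\tau).\tag{4}$$
Since $\tau$ is divisible and $\mathbb V$ is exact, $\mathbb V(\tau)$ is torsion-free. It is therefore free of rank at most $d$.

If $r_1=0$, then $\mu\mapsto\mu\circ\iota_1$ embeds $Y$ in the module $\Lambda$ of $\mathcal O$-valued measures on $\mathbb Z_p$, and we are done. From now on $0<r_1,r_2<1$.

**Step 2: Amice transforms.** We recall the construction of Amice–Vélu and Vishik. On analytic functions on the open unit disc, use the multiplicative norms
$$\Big\|\sum a_lX^l\Big\|_m=\max_l|a_l|\,p^{-l/p^m}\qquad(m\ge0).$$
Put $q_n=(1+X)^{p^n}-1$ and $t=\log(1+X)$. Their coefficients show that
$$\|q_n\|_m\le p^{m-n},\qquad \|t\|_m\ge p^{m-1}.$$
The zeros of $t$ are simple, and are the points $\xi-1$ with $\xi$ a $p$-power root of unity. Put $\phi_\xi(x)=\xi^x1_{\mathbb Z_p}(x)$.

For $\mu\in Y$ and $j\in\{1,2\}$, consider the polynomials
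$$Q_n=\sum_{b=0}^{p^n-1}\mu(\iota_j1_{b+p^n\mathbb Z_p})(1+X)^b.$$
Their coefficients are bounded by $p^{nr_j}$, and $q_n$ divides $Q_{n+1}-Q_n$. Hence $\|Q_{n+1}-Q_n\|_m\le p^{m-n+(n+1)r_j}$. So the $Q_n$ converge to an analytic function $f_j(\mu)$ with
$$\|f_j(\mu)\|_m\le p^{(m+1)r_j},\qquad f_j(\mu)(\xi-1)=\mu(\iota_j\phi_\xi).\tag{5}$$

A function $f$ with $\|f\|_m=O(p^{mr_j})$ is determined by its values at the points $\xi-1$. Indeed, if they all vanish, then $\|f/t\|_m\to0$, so $f=0$. Comparing values by means of (3), we find that $f_j$ is $\Lambda$-linear and that
$$f_j(\gamma_a\mu)=\delta_j(a)^{-1}\gamma_af_j(\mu),\qquad f_j(\mu)=\delta_j(p)^{-1}\sum_{i=0}^{p-1}(1+X)^i\varphi(f_j(\mu_i)).\tag{6}$$
The pair $(f_1,f_2)$ is injective on $Y$, because the $\phi_\xi$ span $C^\infty(\mathbb Z_p,\bar L)$.

**Step 3: the determinant.** Put
$$\Delta(\mu,\nu)=f_1(\mu)f_2(\nu)-f_2(\mu)f_1(\nu).$$
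Choose $c\ge1$ such that both $\delta_j$ are trivial on $1+p^c\mathbb Z_p$. We claim that if $\xi$ has order $p^n$ with $n>c$, then $\iota_2\phi_\xi$ is a multiple of $\iota_1\phi_\xi$.

The group $u(\mathbb Z_p)$ acts on $\iota_2\phi_\xi$ by a nontrivial character, so $\iota_2\phi_\xi=\iota_1\phi$ for some $\phi$. By (3),
$$\phi(x+b)=\xi^b\phi(x)\quad(b\in\mathbb Z_p),\qquad \phi(ax)=\phi(x)\quad(a\in1+p^n\mathbb Z_p).$$
If $x\notin\mathbb Z_p$, take $a=1+p^{n-1}/x$. This gives $\phi(x)=\xi^{p^{n-1}}\phi(x)$, so $\phi(x)=0$. Thus $\phi=\phi(0)\phi_\xi$, proving the claim.

It follows that $q_c\Delta(\mu,\nu)$ vanishes at every zero of $t$. By (5), $\|\Delta(\mu,\nu)\|_m\le p^{m+1}$. Hence $\|q_c\Delta(\mu,\nu)/t\|_m\le p^2$ for all $m$. We obtain an alternating $\Lambda$-bilinear form
$$\langle\mu,\nu\rangle=\Delta(\mu,\nu)/t\ \in\ p^{-2}q_c^{-1}\Lambda\subset\mathcal E.$$

The vectors $\iota_11_{\mathbb Z_p}$ and $\iota_21_{\mathbb Z_p}$ are linearly independent, since the $\gamma_a$ act on them by different characters. Evaluating at $X=0$ shows that $\Delta(\mu',\nu')\ne0$ for some $\mu',\nu'\in Y$. By Cramer's rule, the map $\mu\mapsto(\langle\mu,\mu'\rangle,\langle\mu,\nu'\rangle)$ is injective. So $Y$ embeds in $\Lambda^2$, and $\mathbb V(\tau)$ is free of rank at most $2$.

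**Step 4: rank two.** If the rank is $2$, then (4) is an isomorphism. So $\langle\ ,\ \rangle$ extends to a nonzero alternating form on $D(\tau)$. We have $\delta_1\delta_2=\zeta|\cdot|^{-1}$, $\gamma_at=at$ and $\varphi t=pt$. Therefore (6) gives
$$\langle\gamma_a\mu,\gamma_a\nu\rangle=a\zeta(a)^{-1}\gamma_a\langle\mu,\nu\rangle,\qquad
\langle\mu,\nu\rangle=\zeta(p)^{-1}\sum_{i,l}(1+X)^{i+l}\varphi\langle\mu_i,\nu_l\rangle.$$

Since the rank is $2$, there is $\lambda\in\mathcal E$ with $\langle\varphi x,\varphi y\rangle=\lambda\,\varphi\langle x,y\rangle$ for all $x,y$. Expanding $\langle\mu',\nu'\rangle$ by (2) and comparing with the second identity gives $\lambda=\zeta(p)^{-1}$. So $\bigwedge^2D(\tau)[1/p]$ corresponds to the character $\varepsilon\zeta^{-1}$, and
$$\det\mathbb V(\tau)=\varepsilon\zeta^{-1}\cdot\zeta^2=\psi.$$
By the Cayley–Hamilton theorem, $\mathsf T_g$ acts as the trace of $g$. ∎

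Call $\tau\in\mathcal C$ *good* if, for every $g\in\mathcal G$, the operator $\mathsf T_g$ on $\mathbb V(\tau)$ is induced by an endomorphism of $\tau$. The representations in Proposition 2 are good. Goodness is preserved by direct sums and by restriction of scalars. It is also preserved by twisting by $\eta\circ\det$, which replaces $\psi$ by $\eta^2\psi$ and multiplies the operator $\mathsf T_g$ by $\eta(g)$.

## 4. Free cocompact lattices

By a *free lattice* we mean a finitely generated free subgroup $\Sigma\subset G$ that maps isomorphically onto a discrete cocompact subgroup of $\mathrm{PGL}_2(\mathbb Q_p)$. Free lattices exist: lift free generators of a cocompact Schottky group [Ih]. A subgroup of finite index in a free lattice is again one.

Since $\Sigma$ is torsion-free, it acts freely on $G/KZ$, with finitely many orbits. In particular,
$$Z\Sigma\cap gKg^{-1}\subset Z\qquad(g\in G).\tag{7}$$

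Assume for now that $\zeta$ has finite order. For an $\mathcal O$-module $A$, let $C_\Sigma(A)$ be the space of smooth functions $f:G\to A$ with $f(zsg)=\zeta(z)f(g)$ for $z\in Z$ and $s\in\Sigma$. The group $G$ acts by right translation.

The subgroup $ZH$ is open and $Z\cap H=1$. So (7) gives
$$C_\Sigma(A)|_H\cong C^\infty(H,A)^{\oplus d},\qquad d=\#(Z\Sigma\backslash G/H)<\infty.\tag{8}$$
Hence $\Omega_\Sigma=C_\Sigma(L/\mathcal O)$ equals $C_\Sigma(L)/C_\Sigma(\mathcal O)$ and is admissible. By (F1) it lies in $\mathcal C$.

The representation $C_\Sigma(\bar L)$ is semisimple. Indeed, after choosing a field isomorphism $\bar L\cong\mathbb C$, it is admissible and carries the invariant inner product $\int_{Z\Sigma\backslash G}f\overline{f'}$.

**Lemma 3.** *Every $\tau\in\mathcal C$ of finite length embeds in a finite direct sum of representations of the form $\Omega_\Sigma$.*

*Proof.* Since $\tau$ has finite length, it suffices to find, for each $v\ne0$, a map from $\tau$ to some $\Omega_{\Sigma'}$ that does not kill $v$.

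Fix a free lattice $\Sigma$ with free generators $s_j$. By (F1), $\tau$ is finitely presented over $\mathcal O[\Sigma]$. Choose a finite presentation whose generators $v_i$ include $v$. Let $S\subset\Sigma$ be a ball about $1$ in the word metric containing all group elements that occur in the relations. Put $W=\sum_{i}\sum_{s\in S}\mathcal O sv_i\subset\tau$.

Embed the finite module $W$ in some $U=(\mathcal O/\varpi^n)^r$. Any isomorphism between two submodules of $U$ extends to an automorphism of $U$. Indeed, it extends to their injective hulls in $U$, and these have free complements of equal rank. So we may extend each map
$$s_j:W\cap s_j^{-1}W\longrightarrow s_jW\cap W$$
to an automorphism of $U$. As $\Sigma$ is free, this defines an action $*$ of $\Sigma$ on $U$.

Induction on word length gives $s*v_i=sv_i$ for $s\in S$. The defining relations of $\tau$ therefore hold in $U$, and we get a $\Sigma$-map $\tau\to U$ that does not kill $v$.

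Compose it with a linear form on $U$ to get $\ell:\tau\to L/\mathcal O$ with $\ell(v)\ne0$. This form is invariant under the finite index subgroup $\Sigma'$ that acts trivially on $U$. The required map is $x\mapsto(g\mapsto\ell(gx))$. ∎

Assume also that there is a character $e:\mathbb Z_p\to\mathcal O^\times$ with kernel $2p\mathbb Z_p$. For $n\ge2$, define a character of $K_n$ by
$$\theta_n\left(1+p^n\begin{pmatrix}a&b\\c&d\end{pmatrix}\right)=e(a-d).$$
It is trivial on scalars and congruent to $1$ modulo $\varpi$. The next lemma is a standard property of split strata [BH, §14]. We include its proof.

**Lemma 4.** *An irreducible admissible smooth $\bar L$-representation $\pi$ of $G$ containing $\theta_n$ is a ramified principal series.*

*Proof.* Twist $\pi$ by $\eta\circ\det$, where $\eta(1+p^nx)=e(x)$. Then it contains the character $\theta=e(2a)$ of $K_n/K_{n+1}$. Let $\pi^\theta$ be the corresponding eigenspace, which is nonzero and finite-dimensional.

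A vector in $F^{-1}\pi^\theta$ transforms by $\theta$ under the subgroup of $K_n$ where $p\mid c$. So it is a sum of $K_n$-eigenvectors with characters $e(2(a+xc))$, for $x\in\mathbb Z_p$. These characters are the conjugates of $\theta$ by the $u(x)$. Hence
$$F^{-1}\pi^\theta\subset\sum_x u(x)\pi^\theta.$$
Consequently, if averaging over $u(p^j\mathbb Z_p)$ kills $\pi^\theta$, then so does averaging over $u(p^{j+1}\mathbb Z_p)$. But $u(p^n\mathbb Z_p)$ fixes $\pi^\theta$, so no such average kills it.

Thus $\pi^\theta$ has nonzero image in the Jacquet module. By Frobenius reciprocity, $\pi$ embeds in some $\operatorname{Ind}_B^G(\chi_1\otimes\chi_2)$ with $(\chi_1/\chi_2)(1+p^na)=e(2a)$. This is a ramified principal series, and so is irreducible. ∎

We now drop the assumptions on $\zeta$ and $L$.

**Proposition 5.** *Every $\tau\in\mathcal C$ of finite length embeds in some $\Omega\in\mathcal C$ such that $\Omega$ is a quotient of a good representation and $\Omega|_H\cong C^\infty(H,L/\mathcal O)^{\oplus d}$ for some $d$.*

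*Proof.* The statement is invariant under twisting. It can be proved after a finite extension $\mathcal O'/\mathcal O$, by restriction of scalars and the inclusion $\tau\subset\tau\otimes\mathcal O'$. After such an extension, $\zeta$ is a character of finite order times the square of a unitary character. So we may assume that $\zeta$ has finite order and that $e$ exists. By Lemma 3 and (8), it remains to show that $\Omega_\Sigma$ is a sum of images of good representations.

Let $f\in C_\Sigma(\mathcal O)$ be fixed by $K_n$, with $n\ge2$. Choose representatives $g_i$ for $Z\Sigma\backslash G/K_n$, and put
$$f'(zsg_ih)=\zeta(z)\theta_n(h)f(g_i)\qquad(z\in Z,\ s\in\Sigma,\ h\in K_n).$$
This is well defined by (7). It is a $\theta_n$-eigenvector congruent to $f$ modulo $\varpi$. Repeating with $(f-f')/\varpi$, we approximate $f$ modulo any power of $\varpi$ by a sum of such eigenvectors, with varying $n$. So $\Omega_\Sigma$ is spanned by the images of the $\theta_n$-eigenvectors in $C_\Sigma(L)$.

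By semisimplicity and Lemma 4, each such eigenvector lies in a finite sum of ramified principal series $\pi_i\subset C_\Sigma(L')$, for some finite extension $L'$ with ring of integers $\mathcal O'$. The representations
$$\pi_i/(\pi_i\cap C_\Sigma(\mathcal O'))\subset\Omega_\Sigma\otimes_{\mathcal O}\mathcal O'$$
are locally finite, hence good by Proposition 2. Map them to $\Omega_\Sigma$ by an $\mathcal O$-linear retraction $\mathcal O'\to\mathcal O$. The sum of their images contains the image of the given eigenvector. ∎

## 5. Proof of part (a)

Let $J$ be an injective object of $\mathcal C$, and put $A=J^{\mathrm{SL}_2}$. For each $\tau\subset J$ of finite length, the inclusion extends to a map $\Omega\to J$, with $\Omega$ as in Proposition 5. This has two consequences.

- $J$ is a quotient of a good representation.
- $J$ is injective as a smooth torsion representation of $H$. By Baer's criterion it is enough to extend maps along inclusions of finite $H$-modules. A map from a finite $H$-module to $J$ factors through some $\Omega$, and $\Omega|_H$ is injective.

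**Lemma 6.** *(i) If $f\in\operatorname{End}_G(J)$ and $\mathbb V(f)=0$, then $f=0$.*

*(ii) Every $G$-map $J\to J/A$ lifts to an endomorphism of $J$.*

*Proof.* Let $H'\subset H$ be open. We first show that, in continuous cohomology,
$$H^0(H',J^\vee)=H^1(H',J^\vee)=0.\tag{9}$$
The compact module $J^\vee$ is projective over $\mathcal O[[H']]$, so it is a summand of a product of copies of $\mathcal O[[H']]$. It suffices to treat $\mathcal O[[H']]$.

There is no nonzero invariant $\mathcal O$-valued measure on $H'$, so $H^0$ vanishes. For $U$ open and normal in $H'$, Shapiro's lemma gives
$$H^1(H',\mathcal O[H'/U])=\operatorname{Hom}_{\rm cont}(U,\mathcal O)=0,$$
because $\mathfrak{sl}_2$ is perfect. By compactness, a cocycle with values in $\mathcal O[[H']]$ that is a coboundary in every $\mathcal O[H'/U]$ is a coboundary. This proves (9).

(i) By exactness and (F3), $\mathrm{SL}_2$ acts trivially on the image of $f$. By (9), $J$ has no nonzero quotient on which $H$ acts trivially.

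(ii) Pull back $J\to J/A$ along the given map to get an extension $0\to A\to\tilde J\to J\to0$. We must split it. Dually we have
$$0\to J^\vee\to\tilde J^\vee\to A^\vee\to0.$$
By (9), the map $(\tilde J^\vee)^{H'}\to A^\vee$ is bijective for every open $H'\subset H$. So the closed submodule $(\tilde J^\vee)^{H'}$ does not depend on $H'$. Taking $H'=H\cap gHg^{-1}$ shows that it is stable under each $g\in G$. It is therefore a splitting. ∎

**Proposition 7.** *Every injective object $J$ of $\mathcal C$ is good.*

*Proof.* Choose a surjection $q:S\to J$ with $S$ good, and let $i:S'\to S$ be its kernel. Given $g\in\mathcal G$, choose $z\in\operatorname{End}_G(S)$ inducing $\mathsf T_g$. Since $\mathsf T_g$ commutes with all $\mathcal G$-maps,
$$\mathbb V(qzi)=\mathsf T_g\,\mathbb V(qi)=0.$$
So $qzi$ has image in $A$, and $z$ induces a map $J\to J/A$. Lift it to $z_g\in\operatorname{End}_G(J)$ by Lemma 6(ii).

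The difference $z_gq-qz$ has image in $A$. Hence
$$\mathbb V(q)\mathbb V(z_g)=\mathsf T_g\mathbb V(q)=\mathbb V(q)\mathsf T_g.$$
As $\mathbb V(q)$ is injective, $\mathbb V(z_g)=\mathsf T_g$. ∎

Now take $J=J_{\mathfrak B}$ with $\mathfrak B=\mathfrak B_{\bar\rho}$. By Lemma 6(i), $\mathbb V$ gives an injective ring map
$$E_{\mathfrak B}\hookrightarrow\operatorname{End}_{\mathcal G}(\mathbb V(J)).\tag{10}$$
The operator $\mathsf T_g$ commutes with every element of the target. So $z_g\in Z_{\mathfrak B}$. We check that $g\mapsto z_g$ is a continuous lift of $\operatorname{tr}\bar\rho$ satisfying (1).

*The identities.* On $\mathbb V(J)$, the operator $\mathsf T_g=\mathbb V(z_g)$ commutes with $\mathcal G$. So there we have $\mathsf T_1=2$, $\mathsf T_{hg}=h\mathsf T_{gh}h^{-1}=\mathsf T_{gh}$, and
$$\mathsf T_{gh}+\psi(g)\mathsf T_{g^{-1}h}=\mathsf T_gh+\psi(h)h^{-1}\mathsf T_g=\mathsf T_g\mathsf T_h.$$
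By (10), the $z_g$ satisfy the same identities.

*Continuity.* The topology on $E_{\mathfrak B}$ is that of $\varprojlim_\tau\operatorname{Hom}_G(\tau,J)$, where $\tau\subset J$ runs over the subrepresentations of finite length. So (10) is continuous for the topology of pointwise convergence on the target. Since $E_{\mathfrak B}$ is compact, (10) is a homeomorphism onto its image. The map $g\mapsto\mathsf T_g$ is continuous for this topology.

*The reduction.* The commutative profinite ring $Z_{\mathfrak B}$ has no nontrivial idempotents, so it is local. Its action on the representation $\pi$ of (F3) identifies its residue field with $k$. The element $z_g$ acts on $\pi$ by the scalar by which $\mathsf T_g$ acts on the nonzero summand $\mathbb V(\pi)$ of $\bar\rho$. That scalar is $\operatorname{tr}\bar\rho(g)$.

The universal property of $R$ now gives $\upsilon:R\to Z_{\mathfrak B}$ with $\upsilon(T(g))=z_g$. Any $\tau$ in the block embeds in a direct sum of copies of $J$. Then $\mathbb V(\tau)$ is a quotient of a product of copies of $\mathbb V(J)$, compatibly with the actions of $Z_{\mathfrak B}$ and $\mathcal G$. So $z_g$ induces $\mathsf T_g$ on $\mathbb V(\tau)$. This proves (a). ∎

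## 6. Galois quotients come from subrepresentations

**Proposition 8.** *Let $\tau\in\mathcal C$ have finite length. Every Galois-equivariant quotient of $\mathbb V(\tau)$ killed by $\varpi$ has the form $\mathbb V(\tau)\to\mathbb V(\tau')$ for a subrepresentation $\tau'\subset\tau$.*

*Proof.* Let $D'$ be the corresponding quotient of $D(\tau)$, and let $\beta':\tau^\vee\to D'$ be induced by $\beta$. By (F2), the image $Y$ of $\beta'$ is a $k[[X]]$-lattice in the $k((X))$-vector space $D'$.

Let $M\subset\tau$ be the annihilator of $\ker\beta'$, so that $M^\vee=Y$. Since $D'$ is étale, $\varphi$ is injective and $D'=\bigoplus_{i=0}^{p-1}(1+X)^i\varphi(D')$. So (2) shows that $\ker\beta'$ is stable under $\mu\mapsto\mu_i$. It is also stable under $\Lambda$ and the $\gamma_a$. Hence $M$ is $P^+$-stable, and $\kappa=\bigcup_nF^{-n}M$ is $B$-stable. We will show that $\tau'=\kappa+w\kappa$ works.

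**Step 1: expanding vectors of $\kappa$.** The module $M$ is the union of its finite submodules $M[X^a]=(Y/X^aY)^\vee$. Choose $b\ge0$ with $\varphi(Y)\subset X^{-b}Y$, and let $a>b$.

Suppose that $\mu\in\tau^\vee$ kills $u(i)FM[X^a]$ for $0\le i<p$. Then $\beta'(\mu_i)\in X^aY$ for all $i$. By (2), $\beta'(\mu)\in X^{pa-b}Y\subset X^{a+1}Y$, so $\mu$ kills $M[X^{a+1}]$. By duality,
$$M[X^{a+1}]\subset\sum_{i=0}^{p-1}u(i)FM[X^a].$$

Put $U=M[X^{b+1}]$. Iterating gives $M[X^{b+1+n}]\subset\sum_{x\in\mathbb Z_p}u(x)F^nU$. Thus $M=\mathcal O[P^+]U$, and every $v\in\kappa$ satisfies
$$v\in\sum_{x\in\mathbb Q_p}u(x)F^nU\qquad\text{for all sufficiently large }n.\tag{11}$$

**Step 2: applying $w$.** Choose $m$ such that $\begin{pmatrix}1&0\\p^m\mathbb Z_p&1\end{pmatrix}$ fixes $U$. For $x\ne0$,
$$w\,u(x)F^n=\begin{pmatrix}-p^n/x&1\\0&x\end{pmatrix}\begin{pmatrix}1&0\\p^n/x&1\end{pmatrix}.$$
So $wu(x)F^nU\subset\kappa$ whenever $v_p(x)\le n-m$. The remaining terms of (11) lie in $F^nU'$, where
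$$U'=\sum_{y\in p^{-m}\mathbb Z_p}u(y)U$$
is finite and independent of $n$. Hence every $v\in\kappa$ satisfies
$$wv\in\kappa+wF^nU'\qquad\text{for all sufficiently large }n.\tag{12}$$

It follows that any finite subset of $\tau'/\kappa$ has at most $\#U'$ elements. So $\tau'/\kappa$ is finite.

Next, for fixed $x\in\mathbb Q_p$, we have
$$u(x)wF^n=wF^n\begin{pmatrix}1&0\\p^nx&1\end{pmatrix},$$
so $u(x)$ fixes $wF^nU'$ pointwise for large $n$. By (12), $u(x)wv\in wv+\kappa$. Thus $\tau'$ is stable under $u(\mathbb Q_p)$. It is also stable under $w$ and the diagonal matrices, hence under $G$.

**Step 3: computing $D(\tau')$.** Choose a finite $K$-stable generating submodule $W'\subset\tau'$ containing $U$. Then $M\subset M_{W'}$, and Lemma 1 applied to $\tau'$ gives
$$D(\tau')=\mathcal O_{\mathcal E}\otimes_\Lambda M^\vee=D'.$$
These identifications are compatible with the maps from $\tau^\vee$. So they identify $D(\tau')$ and $D'$ as quotients of $D(\tau)$. ∎

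## 7. Proof of parts (b) and (c)

Let $J=J_{\mathfrak B}$ with $\mathfrak B=\mathfrak B_{\bar\rho}$, and put $A=J^{\mathrm{SL}_2}$ and $\bar J=J/A$. Then $\mathbb V(\bar J)=\mathbb V(J)$. Also $\bar J^{\mathrm{SL}_2}=0$, since $\mathrm{SL}_2$ is perfect.

**The socle of $\bar J$ has finite length.** The subgroup $Z\,\mathrm{SL}_2$ has finite index in $G$ and acts on $A$ by scalars. So $A[\varpi]$ is a module over a finite $k$-algebra, with finite socle. Hence $A[\varpi]$ is finite.

Let $\pi$ be one of the finitely many irreducible objects of the block. By (F1), $\pi=(\text{c-Ind}_{KZ}^GW)/N$ with $W$ finite and $N$ finitely generated. In the categories of smooth representations with central character $\zeta$, we get an exact sequence
$$\operatorname{Hom}_G(N,A)\to\operatorname{Ext}^1_G(\pi,A)\to\operatorname{Ext}^1_{KZ}(W,A).$$
The outer terms are finite, because $A[\varpi]$ is finite and $K$ is topologically finitely generated. So $\operatorname{Ext}^1_G(\pi,A)$ is finite. Since $\operatorname{Hom}_G(\pi,J)$ is finite, so is $\operatorname{Hom}_G(\pi,\bar J)$, as required.

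**$\mathbb V(J)$ is finitely generated over $\mathcal O[[\mathcal G]]$.** An irreducible continuous quotient of $\mathbb V(\bar J)$ factors through $\mathbb V(\tau)$ for some $\tau\subset\bar J$ of finite length. By Proposition 8, it equals $\mathbb V(\tau')$ for some nonzero $\tau'\subset\bar J$.

Choose an irreducible $\pi\subset\tau'$. Then $\mathbb V(\pi)\ne0$, because $\bar J^{\mathrm{SL}_2}=0$. So the surjection $\mathbb V(\tau')\to\mathbb V(\pi)$ is an isomorphism.

Thus every irreducible quotient of $\mathbb V(J)$ factors through the finite module $\mathbb V(\operatorname{soc}\bar J)$. By Nakayama's lemma for compact modules, lifts $v_1,\dots,v_r$ of generators of this finite module generate $\mathbb V(J)$.

**$\mathbb V(J)$ is finitely generated over $R$.** By (a), on $\mathbb V(J)$ we have $\psi(g)g^{-1}=T(g)-g$. This gives the relations
$$g^2=T(g)g-\psi(g),\qquad gh+hg=T(g)h+T(h)g+T(gh)-T(g)T(h).$$
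The second follows by expanding $\psi(gh)(gh)^{-1}=\psi(h)h^{-1}\cdot\psi(g)g^{-1}$.

The group $\mathcal G$ has finitely many topological generators $g_1,\dots,g_d$ [NSW, Thm. 7.4.1]. Consider the $R$-span of the finitely many vectors
$$g_1^{a_1}\cdots g_d^{a_d}\,v_l,\qquad a_i\in\{0,1\},\quad 1\le l\le r.$$
By the relations, it is stable under every $g_i^{\pm1}$. It is compact, hence closed, hence stable under $\mathcal O[[\mathcal G]]$. So it is all of $\mathbb V(J)$.

**Proof of (b).** By (10), we have inclusions of $R$-modules
$$Z_{\mathfrak B}\subset E_{\mathfrak B}\hookrightarrow\operatorname{End}_R(\mathbb V(J)).$$
The ring $R$ is noetherian and $\mathbb V(J)$ is finitely generated over it. So all three modules are finitely generated over $R$. ∎

**Proof of (c).** For the blocks $\mathfrak B_{\bar\rho}$, this follows from (b). The general case is the usual extension of scalars.

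Let $\pi$ be irreducible in an arbitrary block $\mathfrak B$. Choose a finite unramified extension $\mathcal O'/\mathcal O$ over which $\pi$ becomes a sum of absolutely irreducible representations [P13, Prop. 5.11]. The scalar extension of the block has centre $Z_{\mathfrak B}\otimes\mathcal O'$. Since $Z_{\mathfrak B}$ is local, the Galois group of $\mathcal O'/\mathcal O$ permutes the primitive idempotents of this ring transitively.

So the scalar extension is a finite product of conjugate blocks $\mathfrak B_i$. One of them, and hence each, contains an absolutely irreducible representation. By compatibility of injective envelopes with extension of scalars [P13, Cor. 5.40],
$$E_{\mathfrak B}\otimes\mathcal O'\cong\prod_iE_{\mathfrak B_i},\qquad Z_{\mathfrak B}\otimes\mathcal O'\cong\prod_iZ_{\mathfrak B_i}.$$
By (b), the second ring is noetherian and the first is a finitely generated module over it. Both properties descend along the faithfully flat map $\mathcal O\to\mathcal O'$. ∎
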